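\documentclass[10pt]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}

\title{On the number of minimal strongly chordal graphs that are not leaf powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Leaf powers are the graphs that record which leaves of a tree lie within a given distance of each other. They are strongly chordal, but Lafond showed that infinitely many strongly chordal graphs are minimal non-leaf powers. His family has $O(n)$ members on $n$ vertices.

We prove that, for every $n\ge 16$, the number of such graphs on $n$ vertices lies between $(cn)^n$ and $(c'n)^n$, for absolute constants $c,c'>0$. Up to a factor $2^{O(n)}$, they are as numerous as the leaf powers themselves. Every graph in our lower bound is also a counterexample to Lafond's conjecture that alternating cycles characterize leaf powers. We further show that every leaf power is an induced subgraph of a minimal strongly chordal non-leaf power, and we answer Lafond's question on which lengths of alternating cycles matter: all even lengths $\ell\ge4$ except $8$.
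\end{abstract}

\section{Introduction}

When evolutionary distances are too noisy to be used directly, one may keep a single bit for each pair of species, which records whether they are close. The resulting graph is consistent with a phylogeny if it is a \emph{leaf power}, a notion due to Nishimura, Ragde and Thilikos~\cite{NRT}. This means that its vertices are the leaves of a tree, and that for some $k$, two of them are adjacent exactly when their distance in the tree is at most $k$. If a graph fails this test, the reason can be located in a minimal induced subgraph that fails it too.

Leaf powers are strongly chordal, so holes and suns are forbidden. We call the remaining minimal graphs \emph{obstructions}: an obstruction is a strongly chordal graph that is not a leaf power, but whose proper induced subgraphs all are. The first strongly chordal non-leaf power comes from the work of Bibelnieks and Dearing~\cite{BD} and Brandst\"adt et al.~\cite{BHMW}, and Nevries and Rosenke~\cite{NR} brought the list to seven. Lafond~\cite{L17} then built an infinite family of obstructions from the incompatible quartets of Shutters et al.~\cite{SVF}. It has $O(n)$ members on $n$ vertices. Since then, infinite families have been found for $k$-leaf powers with any fixed $k\ge5$~\cite{DLNV}, and recognition has been shown to be polynomial for fixed $k$~\cite{L23} and NP-complete in general~\cite{DLN}. To our knowledge, no superpolynomial lower bound on the number of obstructions has been given. An upper bound of $2^{O(n\log n)}$ follows from the count of pairwise compatibility graphs by Hakim and Bayzid~\cite{HB}.

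Lafond also proposed a common explanation for all non-leaf powers. An \emph{alternating cycle} is a cyclic sequence of vertices in which edges and non-edges alternate. If $G$ is a leaf power, then some tree can be weighted so as to satisfy any given alternating cycle of $G$. He conjectured that this condition is sufficient, and asked whether alternating cycles of every even length are needed to test it~\cite[Section~3]{L17}.

In this paper, we determine the number $\mu(n)$ of obstructions on $n$ vertices up to an exponential factor. We show that
\[
(cn)^n\le\mu(n)\le(c'n)^n\qquad\text{for every } n\ge16 .
\]
The lower bound is given by an explicit family, and each of its members has a tree that can satisfy every alternating cycle. Hence the conjecture is false. The idea is to start from a weighted tree in which the pairs at distance exactly $k$ form two disjoint cycles. We turn these into alternating cycles that make opposite demands on the weights. Either demand can be met alone, and deleting any vertex resolves the conflict. Moreover, almost every vertex retains a free parameter, and these parameters produce the count. The same method shows that obstructions can contain any leaf power, and that the conjecture remains false if a bounded number of cycles must be satisfied together. Finally, the question on lengths has a positive answer for every length except $8$, where the answer is negative.

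Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:ties} develops our tools. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. The remaining results are in Section~\ref{sec:further}, with one proof deferred to the Appendix.

\section{Preliminary notions}\label{sec:prelim}

Graphs are finite and simple, and are counted up to isomorphism. We write $[k]=\{1,\dots,k\}$. A \emph{hole} is a chordless cycle on at least four vertices. A \emph{sun} consists of a clique $x_1,\dots,x_k$, $k\ge3$, and $k$ further vertices $a_i$, where $a_i$ is adjacent to $x_i$ and $x_{i+1}$ only (indices modulo $k$). A graph is \emph{strongly chordal} if it has no induced hole or sun. Leaf powers are strongly chordal and are closed under taking induced subgraphs.

A \emph{tree for $G$} is a tree $T$ with leaf set $V(G)$. We write $T[X]$ for its smallest subtree containing $X$. A \emph{weighting} gives positive real lengths to the edges of $T$, and $d$ denotes the resulting distance. A weighted tree \emph{satisfies} a set of pairs of vertices if, for some threshold $k$, the edges of $G$ in the set have distance at most $k$ and the non-edges have distance greater than $k$. It is a \emph{leaf root} if it satisfies the set of all pairs. Real lengths can be made integral by raising $k$ slightly, rounding and scaling, and edges can then be subdivided. Thus $G$ is a leaf power if and only if it has a leaf root.

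Any four leaves obey the \emph{four-point condition}~\cite{Bun}
\[
d(a,b)+d(x,y)\le\max\{d(a,x)+d(b,y),\ d(a,y)+d(b,x)\}.
\]
If the $a$--$b$ path and the $x$--$y$ path are disjoint, then $d(a,x)-d(b,x)=d(a,y)-d(b,y)$.

An \emph{alternating cycle} $C$ of $G$ is a cyclic sequence of distinct vertices whose consecutive pairs are alternately edges and non-edges. Following~\cite{L17}, an unweighted tree \emph{can satisfy} $C$ if some weighting of it satisfies these pairs. The path of the tree between the two vertices of such a pair is \emph{positive} if the pair is an edge, and \emph{negative} otherwise.

\begin{lemma}[\cite{L17}]\label{lem:known}
Let $T$ be a tree for $G$.
\begin{enumerate}
\item[(a)] $T$ can satisfy an alternating cycle if and only if some edge of $T$ lies on more of its negative paths than of its positive paths.
\item[(b)] Suppose that $T$ can satisfy every alternating $4$-cycle. Let $F,F'$ be disjoint connected subgraphs of $G$, each with an edge, such that any edge of $F$ and any edge of $F'$ are the two edges of an alternating $4$-cycle. Then $T[V(F)]$ and $T[V(F')]$ are disjoint.
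\item[(c)] If $T$ can satisfy every alternating cycle of length at most $6$, then $G$ is strongly chordal.
\end{enumerate}
\end{lemma}

Part (a) is Lemma~4 of~\cite{L17}. By Corollary~1 of that paper, the two positive paths of each alternating $4$-cycle are disjoint. This gives (b), a variant of its Lemma~5, because $T[V(F)]$ is the union of the paths that correspond to edges of $F$. Part (c) restates the discussion of holes and suns at the end of its Section~3.

\section{Alternating cycles and ties in ball models}\label{sec:ties}

We describe our graphs by balls in a tree, as in the neighborhood subtree models of~\cite{BD,BHMW,BHTV}. The difference is that tangent balls may be adjacent or not.

A \emph{metric tree} is a tree whose edges are segments or half-lines. A \emph{ball} $v$ consists of a center $\pi_v$ in the tree and a real radius $\rho_v$. The \emph{slack} of two balls is
\[
\sigma(u,v)=\rho_u+\rho_v-d(\pi_u,\pi_v),
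\]
and a pair of slack $0$ is a \emph{tie}. An assignment of balls to $V(G)$ is a \emph{model} of $G$ if edges have slack at least $0$ and non-edges have slack at most $0$.

The \emph{tree of an assignment} is obtained by attaching each $v$ as a leaf to $\pi_v$, by an edge of length $K-\rho_v$ for a large $K$, and keeping the subtree spanned by these leaves. In it, $d(u,v)=2K-\sigma(u,v)$. Hence a model without ties gives a leaf root. Conversely, a leaf root with integer lengths and integer threshold $k$ gives a model without ties, with balls of radius $k/2+1/4$ at the leaves.

The \emph{gain} $\gamma(C)$ of an alternating cycle is the total slack of its edges minus the total slack of its non-edges. It does not depend on the radii. In the tree of the assignment, it is the total length of the negative paths minus that of the positive paths. By Lemma~\ref{lem:known}(a), this tree can satisfy every cycle of positive gain.

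\begin{lemma}\label{lem:ties}
Consider a model of a graph $G$.
\begin{enumerate}
\item[(a)] Its tree can satisfy every alternating cycle that uses a pair other than a tie.
\item[(b)] Suppose that the ties form disjoint paths and alternating cycles. Suppose also that there are assignments, with slacks arbitrarily close to those of the model, in which all of these cycles have positive gain. Then $G$ is a leaf power.
\end{enumerate}
\end{lemma}

\begin{proof}
A cycle as in (a) has positive gain. For (b), take such an assignment with slacks within $\eta$ of the original ones. Prescribe slack $\pm\eta$ for each tie on a path, and $\pm\gamma(C)/|C|$ for each tie on a cycle $C$, with sign $+$ for edges and $-$ for non-edges. Walk along each path or cycle, and change the radius of each new vertex so that the pair just traversed gets its prescribed slack. The last pair of a cycle is then correct automatically, since the gain has not changed. Radii change by $O(\eta|V(G)|)$, so for small $\eta$ all other slacks keep their signs. We obtain a model without ties.
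\qed
\end{proof}

The next lemma turns adjacencies into an inequality between distances. Related consequences of the four-point condition are used in~\cite{DLNV,DLN}.

\begin{lemma}\label{lem:three}
Let $a,b,z,v,w$ be distinct vertices. Suppose that $v$ is adjacent to $a$ and $z$ but not to $b$, and that $w$ is adjacent to $a$ and $b$ but not to $z$. Then $d(a,z)<d(b,z)$ in every leaf root.
\end{lemma}

\begin{proof}
We have $d(w,z)+d(a,b)\le\max\{d(w,a)+d(b,z),\,d(w,b)+d(a,z)\}$. Since $d(w,z)$ exceeds both $d(w,a)$ and $d(w,b)$, this gives $d(a,b)<\max\{d(b,z),d(a,z)\}$. The same argument with $v$ gives $d(a,z)<\max\{d(b,z),d(a,b)\}$. So $d(b,z)$ is strictly the largest of the three distances.
\qed
\end{proof}

An \emph{arm} is a half-line attached to the rest of the tree at its \emph{origin} only. For an arm $A$ and reals $a<b$ with $a+b\ge0$, let $A[a,b]$ be the ball of radius $(b-a)/2$ centered in $A$ at distance $(a+b)/2$ from the origin. We call $a$ its \emph{near end} and $b$ its \emph{far end}. If $a<0$, the ball extends beyond the origin by $-a$. For distinct arms $A,A'$ whose origins are at distance $D$,
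\begin{equation}\label{eq:arms}
\begin{split}
\sigma(A[a,b],A[a',b'])&=\min\{b-a',\,b'-a\},\\
\sigma(A[a,b],A'[a',b'])&=-a-a'-D.
\end{split}
\end{equation}
In particular, far ends only matter within an arm.

\section{Many strongly chordal graphs that are not leaf powers}\label{sec:lower}

Fix an even integer $N\ge2$ and an integer $t\ge0$. Put
\[
S=\{0,N-2,N-1,N\},\qquad \lambda_i^\pm=4i+2\pm1,\qquad M=4N+5 .
\]
Start with a path $o_1o_0o^*$, where $d(o_1,o_0)=4$ and $d(o_0,o^*)=2N$. Indices of the points $o_i$ are read modulo $2$. Attach four arms $A_0,\dots,A_3$, with $A_i$ at $o_i$, and read their indices modulo $4$. Attach an arm $P_i$ at $o_i$ for each $i\in S\setminus\{0\}$, and two arms $P_0$ and $Q$ at $o^*$.

Our vertices are the ball $w$ with center $o_0$ and radius $4N+4$, and the following balls:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\qquad}l}
x_i^\pm=A_i[\lambda_i^\pm,\ 4j+4] & (0\le i<N),\\
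u_i^\pm=A_{i+2}[-\lambda_i^\pm,\ 4j+4] & (1\le i\le N-3),\\
u_i^\pm=P_i[-\lambda_i^\pm,\ M+1] & (i\in S\setminus\{0\}),\\
u_0^\pm=P_0[-\lambda_0^\pm-2N,\ M+1], & \\
z_i=P_i[M,\ M+1] & (i\in S),\\
y_r=Q\big[2N+1+\frac{2r}{t+1},\ 2N+1+\frac{2r+3}{t+1}\big] & (0\le r\le t+1).
\end{array}
\]
In the first two lines, $j$ is a \emph{parameter} chosen separately for each vertex. For $x_i^\pm$ it is any of $i,i+4,\dots$ below $N$, and for $u_i^\pm$ it is any of $i+2,i+6,\dots$ below $N$. We also write $x_N^-=y_0$ and $x_N^+=y_{t+1}$, so that $x_N^\pm$ has near end $\lambda_N^\pm-2N$. There are $4N+5+|S|+t$ vertices.

The following facts are read off from~\eqref{eq:arms}.
\begin{itemize}
\item The $u$'s have pairwise positive slack. The ball $w$ has negative slack with the $z$'s and positive slack with everything else. The ball $z_i$ has positive slack with $u_i^\pm$ and negative slack with everything else.
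\item Balls with positive near ends in different arms have negative slack.
\item No two balls of $A_i$ are tied, since their near ends are odd and their far ends are even. Also, $\sigma(x_i^-,x_i^+)>0$ for $i<N$. Two of the $y$'s have positive slack if they are consecutive, and negative slack otherwise.
\item For signs $s,s'$, if $u_i^s$ and $x_h^{s'}$ lie in different arms, then
\begin{equation}\label{eq:slack}
\sigma(u_i^s,x_h^{s'})=
\begin{cases}
\lambda_N^s-\lambda_N^{s'}&\text{if }(i,h)=(0,N),\\
\lambda_i^s-\lambda_h^{s'}&\text{for all other $i,h$ of equal parity},\\
\lambda_{i-1}^s-\lambda_h^{s'}&\text{for $i,h$ of different parity}.
\end{cases}
\end{equation}
\item For $r\in[t]$, the ball $y_r$ has positive slack with $u_0^+$ and $u_N^+$, and negative slack with the other $u$'s.
\end{itemize}
From now on, indices of vertices are read modulo $N+1$. The arm of $u_i^\pm$ contains neither $x_{i-1}^\pm$ nor $x_i^\pm$. The ties therefore form exactly two cycles,
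\[
C^s=(u_0^s,x_0^s,u_1^s,x_1^s,\dots,u_N^s,x_N^s),\qquad s\in\{+,-\}.
\]
Let $G$ be the graph whose edges are the pairs of positive slack, together with the ties $u_i^+x_{i-1}^+$ and $u_i^-x_i^-$ for all $i$. The balls are a model of $G$, and $C^+,C^-$ are alternating cycles. By~\eqref{eq:slack},
\begin{equation}\label{eq:local}
\begin{split}
&u_i^+\text{ is adjacent to }x_{i-1}^-,\ x_{i-1}^+,\ x_i^-\text{ but not to }x_i^+,\\
&u_i^-\text{ is adjacent to }x_i^-\text{ but not to }x_{i-1}^-,\ x_{i-1}^+,\ x_i^+ .
\end{split}
\end{equation}

The smallest case, $N=2$ and $t=0$, has $16$ vertices. There the $u$'s and $w$ form a clique, $w$ is adjacent to all the $x$'s, and $z_i$ is adjacent to $u_i^\pm$. The other edges are the three edges $x_i^-x_i^+$, those listed in~\eqref{eq:local}, and the four edges between $u_2^\pm$ and $x_0^\pm$.

\begin{lemma}\label{lem:notlp}
$G$ is not a leaf power.
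\end{lemma}

\begin{proof}
For $i\in S$, put $w_i=w$. For $i\notin S$, put $z_i=x_{i+2}^-$ and $w_i=u_{i+1}^+$. We claim that, for every $i$, the vertex $z_i$ is adjacent to $u_i^\pm$, and that $w_i$ is adjacent to $x_{i-1}^\pm$ and $x_i^\pm$ but not to $z_i$.

For $i\in S$ this is listed above, so let $i\notin S$. Then $z_i$ lies in the arm of $u_i^\pm$, whose far ends exceed $\lambda_{i+2}^-$. The vertex $w_i$ is adjacent to $x_i^\pm$ by~\eqref{eq:local}. It is adjacent to $x_{i-1}^\pm$ by~\eqref{eq:slack} if their arms differ, and otherwise because its far end exceeds $\lambda_{i-1}^+$. Finally, $\sigma(w_i,z_i)=\lambda_i^+-\lambda_{i+2}^-<0$. This proves the claim.

Suppose that $G$ has a leaf root. Lemma~\ref{lem:three}, applied with $w_i$ and with $v=u_i^+$ or $v=u_i^-$, gives
\[
d(x_{i-1}^+,z_i)<d(x_i^+,z_i)\qquad\text{and}\qquad d(x_i^-,z_i)<d(x_{i-1}^-,z_i).
\]
Writing $g_i(z)=d(x_i^+,z)-d(x_i^-,z)$, we obtain $g_{i-1}(z_i)<g_i(z_i)$.

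Now let $F$ be the path $z_i,u_i^-,u_{i+1}^-,z_{i+1}$ of $G$. Let $F'$ be the edge $x_i^-x_i^+$ if $i<N$, and the path $y_0,\dots,y_{t+1}$ if $i=N$. Neither $z_i$ nor $z_{i+1}$ lies in the arm of $F'$, so the only edge between $F$ and $F'$ is $u_i^-x_i^-$. Any edge of $F$ and any edge of $F'$ thus belong to an alternating $4$-cycle. By Lemma~\ref{lem:known}(b), the $z_i$--$z_{i+1}$ path of the leaf root avoids the $x_i^-$--$x_i^+$ path, and so $g_i(z_i)=g_i(z_{i+1})$.

Hence $g_{i-1}(z_i)<g_i(z_{i+1})$ for every $i$ modulo $N+1$, which is impossible.
\qed
\end{proof}

The segment $o_0o^*$ and the arm $P_0$ together form a half-line. To \emph{slide $Q$ by $\theta$} is to move $Q$, with its balls, a distance $|\theta|$ along this half-line, away from $o_0$ if $\theta>0$ and towards $o_0$ otherwise. For small $|\theta|$, the distances from $x_N^\pm$ to $u_0^\pm$ change by $-\theta$, and those from $x_N^\pm$ to $u_N^\pm$ change by $\theta$. After the slide,
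\begin{equation}\label{eq:slide}
\gamma(C^+)=2\theta\qquad\text{and}\qquad\gamma(C^-)=-2\theta .
\end{equation}

\begin{lemma}\label{lem:cycles}
The tree of the model can satisfy every alternating cycle of $G$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ties}(a) covers all cycles except $C^+$ and $C^-$. A small slide changes the weighting of the tree but not the tree itself. By~\eqref{eq:slide}, it can give positive gain to either of these two cycles.
\qed
\end{proof}

\begin{lemma}\label{lem:minimal}
$G$ is an obstruction.
\end{lemma}

\begin{proof}
We show that $G-v$ is a leaf power for every vertex $v$. In each case we apply Lemma~\ref{lem:ties}(b), with $\eta>0$ tending to $0$.

\emph{Case 1: $v$ lies on $C^+$ or $C^-$.} Only one cycle of ties remains, and a slide by $\eta$ or $-\eta$ gives it positive gain.

\emph{Case 2: $v=y_r$ with $r\in[t]$.} Replace $Q$ by two copies of it, the first carrying $y_0,\dots,y_{r-1}$ and the second carrying $y_{r+1},\dots,y_{t+1}$. This is a model of $G-v$ with the same ties. Slide the first copy by $-\eta$ and the second by $\eta$. Both cycles then have gain $2\eta$.

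\emph{Case 3: $v=z_i$ with $i\in S$.} Replace $u_i^+$ by the ball that has the same near end and is centered at the origin of $P_i$. Its slacks with balls outside $P_i$ do not change, and its slack with $u_i^-$ stays positive. We thus have a model of $G-v$ with the same ties. The centers of $x_{i-1}^+$ and $x_i^+$ lie in different directions from the origin of $P_i$. Move the center of $u_i^+$ by $\eta$ towards the former, so that $\gamma(C^+)=2\eta$ and $\gamma(C^-)=0$. Then slide $Q$ by $-\eta^2$. Now $\gamma(C^-)=2\eta^2$ and $\gamma(C^+)=2\eta-O(\eta^2)$, and both are positive.

\emph{Case 4: $v=w$.} Replace $z_N$ by $P_N[4N+2,M+1]$, and $u_N^+$ by the ball of radius $\lambda_N^+=4N+3$ centered at $o_0$. The new $z_N$ has positive slack with $u_N^\pm$. Its slack with any other $u$ is at most $\lambda_{N-2}^+-(4N+2)<0$. So this is a model of $G-w$ with the same ties, in which $u_N^+$ is centered at the origin of $P_N$. We conclude as in Case~3.

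It follows that every proper induced subgraph of $G$ is a leaf power, and hence is strongly chordal. The graph $G$ itself is neither a hole nor a sun, because $x_0^-$ and $x_1^-$ are non-adjacent and both have degree at least $3$. Thus $G$ is strongly chordal, and Lemma~\ref{lem:notlp} completes the proof.
\qed
\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every $n\ge16$, at least $(cn)^n$ obstructions on $n$ vertices have a tree that can satisfy each of their alternating cycles.
\end{theorem}

\begin{proof}
Taking $N=2$ and $t=n-16$ gives one such graph for every $n\ge16$. We may therefore assume that $n$ is large. Write $n=4N+9+t$ with $N\ge4$ even and $0\le t\le7$. The parameter of $x_i^\pm$ has $\lceil(N-i)/4\rceil$ possible values, and that of $u_i^\pm$ has $\lceil(N-2-i)/4\rceil$. The total number of choices is at least
\[
\Big(\frac{N!}{4^N}\Big)^2\Big(\frac{(N-3)!}{4^{N-3}}\Big)^2=n^n\,2^{-O(n)} .
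\]
If the names of the vertices are known, then the graph determines the choice. Indeed, the parameter of a vertex in an arm $A_h$ is the largest $j<N$ with $j\equiv h\pmod 4$ such that the vertex is equal or adjacent to $x_j^+$.

It remains to recover the names. For $1\le i\le N-3$, color $u_i^s$ by $(u,s,i\bmod4)$ and $x_i^s$ by $(x,s,i\bmod 4)$. Give each of the at most $28$ other vertices its own color, so that at most $44$ colors are used. Let $1\le i,h\le N-3$ with $i\equiv h\pmod4$. By~\eqref{eq:slack} and~\eqref{eq:local}, $u_i^s$ is adjacent to $x_h^{s'}$ exactly when $h<i$, or when $h=i$ and $s'$ is the sign $-$. This does not depend on the parameters. So within a color class, $u_i^s$ is identified by its number of neighbors of color $(x,-,i\bmod 4)$, and $x_h^{s'}$ by its number of neighbors of color $(u,+,h\bmod4)$.

The graph and its coloring thus determine all names, and each isomorphism class arises from at most $44^n$ choices. The theorem follows from Lemmas~\ref{lem:cycles} and~\ref{lem:minimal}.
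\qed
\end{proof}

In particular, the conjecture of~\cite{L17} has counterexamples of every order $n\ge16$.

\section{Counting leaf powers}\label{sec:upper}

We now prove a matching upper bound. Our tool is Warren's theorem~\cite[Theorem~3]{War}: if $m\ge\ell$, then $m$ real polynomials of degree at most $D$ in $\ell$ variables realize at most $(4eDm/\ell)^\ell$ sign patterns without zeros. Hakim and Bayzid~\cite{HB} apply it to the edge lengths of each tree separately. To get the right exponent, we describe the tree and its lengths together, with two variables per vertex. The description comes from the link between tree metrics and $2\times2$ minors found by Speyer and Sturmfels~\cite{SS}.

\begin{lemma}\label{lem:count}
For $n\ge3$, there are at most $(144e^3n)^n$ leaf powers on $n$ vertices.
\end{lemma}

\begin{proof}
Let $G$ be a leaf power on the vertex set $[n]$. Take a leaf root with integer lengths and integer threshold $k$, and root it at an internal vertex. Let $h(a)$ be the distance from the root to $a$, and give the vertices of the tree distinct numbers $\nu(a)$. For a large real $\tau$ and a leaf $v$, put
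\[
p_v=\sum\nu(b)\,\tau^{-2h(a)},\qquad q_v=\tau^{h(v)-k/2-1/4},
\]
where the sum runs over the edges $ab$ of the path from the root to $v$, with $a$ the parent of $b$.

If $a$ is the lowest common ancestor of two leaves $u,v$, then $|p_u-p_v|=\Theta(\tau^{-2h(a)})$ as $\tau\to\infty$. Therefore $q_uq_v|p_u-p_v|=\Theta(\tau^{d(u,v)-k-1/2})$. For large $\tau$, none of the $n(n-1)$ polynomials
\[
p_u-p_v\qquad\text{and}\qquad q_u^2q_v^2(p_u-p_v)^2-1\qquad(u<v)
\]
vanishes, and the second one is negative exactly when $uv\in E(G)$.

Permuting the indices gives $n!$ sign patterns. They are distinct, since they order the $p_v$ differently, and each encodes a graph isomorphic to $G$. By Warren's theorem with $D=6$ and $\ell=2n$, there are at most $(12en)^{2n}$ patterns in all. Dividing by $n!\ge(n/e)^n$ gives the result.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
There are constants $c,c'>0$ such that, for every $n\ge16$, the number of minimal strongly chordal non-leaf powers on $n$ vertices lies between $(cn)^n$ and $(c'n)^n$.
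\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. An obstruction on $n$ vertices arises from a leaf power on $n-1$ vertices by adding a vertex, which can be done in $2^{n-1}$ ways. By Lemma~\ref{lem:count}, we may take $c'=288e^3$.
\qed
\end{proof}

The same inequalities show that there are $n^n2^{\pm O(n)}$ leaf powers on $n$ vertices, which agrees with the count of interval graphs up to an exponential factor~\cite{BJ}.

\section{Further families of non-leaf powers}\label{sec:further}

If we give up explicit minimality, a simpler construction is available. Let $W$ be a finite set of balls, partitioned into \emph{classes} $W_1,\dots,W_J$ of concentric balls. In this section, ties are only counted between different classes, and we assume that there is at least one. Label each tie as an edge or a non-edge. The labeling is \emph{balanced} if the two labels occur equally often at each ball, and equally often between any two classes.

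Given a balanced labeling, attach an arm $B_j$ at the center of $W_j$, and let $M$ be large. Replace each ball of radius $\rho$ in $W_j$ by $B_j[-\rho,4M]$. Add the balls $y_j=B_j[M,4M]$ and $z_j=B_j[3M,4M]$. Add also a ball $w$ of radius $2M$, centered at a point of the original tree that is not the center of a class. Slacks between different classes are unchanged, slacks within an arm are positive, and no new tie appears. Let $G(W)$ be the graph on these $|W|+2J+1$ balls whose edges are the pairs of positive slack and the ties labeled as edges.

\begin{lemma}\label{lem:balanced}
If a tree can satisfy every alternating $4$-cycle of $G(W)$, then no weighting of it satisfies the set of all ties. In particular, $G(W)$ is not a leaf power.

If the ties form a single cycle $C$ of length greater than $6$, then $G(W)$ is strongly chordal, some tree can satisfy every alternating cycle other than $C$, and $G(W)-v$ is a leaf power for every vertex $v$ of $C$.
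\end{lemma}

\begin{proof}
Let $v\in W_j$ and $v'\in W_i$ with $i\ne j$. Both $(v,z_j,w,y_i)$ and $(v,z_j,v',y_i)$ are alternating cycles. So Lemma~\ref{lem:known}(b) applies to the subgraph formed by the edges $vz_j$ and the subgraph formed by all the edges $wy_i$ and $v'y_i$. In a tree $T$ as in the statement, $T[W_j]$ is therefore disjoint from $T[W\setminus W_j]$.

Let $o_j$ be the vertex of $T[W_j]$ closest to $T[W\setminus W_j]$. Under any weighting,
\[
d(v,v')=d(v,o_j)+d(o_j,o_i)+d(o_i,v').
\]
By balance, the ties labeled as edges and those labeled as non-edges are equal in number and have the same total distance. No threshold can separate them.

The second statement follows from Lemma~\ref{lem:ties} and Lemma~\ref{lem:known}(c).
\qed
\end{proof}

Our first application shows that being a leaf power is the only restriction on the proper induced subgraphs of obstructions.

\begin{theorem}\label{thm:universal}
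Every leaf power $H$ on $h\ge1$ vertices is an induced subgraph of an obstruction on at most $16h+5$ vertices.
\end{theorem}

\begin{proof}
Let $m\ge4h+1$ be odd, and put $g=m-3h>h$. Take a model of $H$ without ties, with balls $v_1,\dots,v_h$, and attach a new arm $A$ anywhere. Let $a_i$ be the radius of $v_i$ minus the distance from its center to the origin of $A$, so that $\sigma(v_i,A[a,b])=a_i-a$. After a small change of radii, the $a_i$ are distinct. Choose $b_1<\dots<b_{g+1}$, all larger than every $|a_i|$. Add the balls of $A$ that appear in the sequences
\begin{align*}
&v_i,\ A[a_i,b_i],\ A[b_i,b_{g+1}],\ A[a_{i+1},b_i],\ v_{i+1}\qquad(1\le i<h),\\
&v_h,\ A[a_h,b_h],\ A[b_h,b_{h+1}],\ \dots,\ A[b_g,b_{g+1}],\ A[a_1,b_g],\ v_1 .
\end{align*}
Two balls of $A$ are tied exactly when the far end of one is the near end of the other. Hence the ties are the consecutive pairs above, and they form one cycle of length $3h+g=m$.

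Replace each ball of radius $\rho$ by a class of two concentric balls of radii $\rho\pm\varepsilon$, for a small $\varepsilon>0$. Each old tie gives two new ones, which join the larger ball of one class to the smaller ball of the other. As $m$ is odd, the new ties form a single cycle $C$ of length $2m$. Label them alternately. The two ties between the same two classes are $m$ steps apart on $C$, so the labeling is balanced.

By Lemma~\ref{lem:balanced}, the resulting graph $G(W)$ contains an obstruction, and this obstruction includes all vertices of $C$. Among them, the larger copies of $v_1,\dots,v_h$ induce $H$. Finally, $G(W)$ has $4m+1$ vertices, which is $16h+5$ for $m=4h+1$.
\qed
\end{proof}

The other two applications use balls on the real line. Take a finite list of true equations
\[
a+b=a'+b',\qquad\text{with } a,a'<0<b,b' \text{ and } a\neq a',
\]
in which every number occurs equally often on the left and on the right. Let $K$ be large. One class consists of a ball $\alpha_a$ with center $-K$ and right endpoint $a$, for each negative number $a$ that occurs. Another consists of a ball $\beta_b$ with center $K$ and left endpoint $b$, for each positive number $b$ that occurs. Each equation gives a \emph{middle class}, which consists of the concentric intervals $[a,b]$ and $[a',b']$. Declare $[a,b]$ adjacent to $\alpha_a$ but not to $\beta_b$, and $[a',b']$ adjacent to $\beta_{b'}$ but not to $\alpha_{a'}$. There are no other ties, and the labeling is balanced.

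Lafond~\cite{L17} asked whether, for each even $\ell$, there are a non-leaf power and a tree that can satisfy all of its alternating cycles of length less than $\ell$, but not all those of length $\ell$. The next theorem answers this, in a stronger form when the answer is positive.

\begin{theorem}\label{thm:lengths}
For every even $\ell\ge4$ other than $8$, there is a graph for which some tree can satisfy every alternating cycle of length less than $\ell$, but no tree can satisfy every alternating cycle of length at most $\ell$. For $\ell\ge10$, this graph can be chosen strongly chordal.

In contrast, a tree that can satisfy every alternating cycle of length $4$ or $6$ of a graph can also satisfy every alternating cycle of length $8$.
\end{theorem}

\begin{proof}
For $\ell=4$ and $\ell=6$, the $4$-hole and the $3$-sun are examples~\cite{L17}. For $\ell\ge10$, by Lemma~\ref{lem:balanced} it suffices to find a balanced labeling whose ties form one cycle of length $\ell$. If $\ell=2m$ with $m\ge5$ odd, the proof of Theorem~\ref{thm:universal} with $h=1$ provides one.

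Let $\ell=4m$ with $m\ge3$. For $i\in[m]$, with indices modulo $m$, put $a_i=-2^i$ and $b_i=-a_i-a_{i+1}$. The $b_i$ are distinct. Use the equations $a_{i-1}+b_{i-1}=a_{i+1}+b_i$, both of whose sides equal $-a_i$. The ties form the cycle obtained by concatenating the sequences $\alpha_{a_i},[a_i,b_i],\beta_{b_i},[a_{i+1},b_i]$, which has length $4m$.

The statement about length $8$ is proved in the Appendix.
\qed
\end{proof}

In Section~\ref{sec:lower}, the tree of the model cannot satisfy $C^+$ and $C^-$ with the same weighting. One might hope to repair the conjecture by testing several cycles at once. No fixed number is enough.

\begin{theorem}\label{thm:many}
For every $t\ge1$, there are a strongly chordal non-leaf power on $O(t)$ vertices and a tree $T$ such that any $t$ alternating cycles are satisfied by one weighting of $T$ with one threshold.
\end{theorem}

\begin{proof}
Put $s=t+1$ and $a=-4-2s$. Use the equations
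\begin{align*}
-1+(2i-1)&=-3+(2i+1), & -3+(2i+2)&=-1+2i \qquad (i\in[s]),\\
a+(2s+1)&=-4+1, & -4+2&=a+(2s+2).
\end{align*}
Every number occurs equally often on both sides, and the middle classes have distinct centers. Let $T$ be the tree of the model of $G(W)$.

Consider the slack of each tie, negated if the tie is a non-edge. It is an affine function of the radii and of the positions of the middle arms along the line. Suppose that a linear combination of these functions is constant. If a ball lies in exactly two ties, varying its radius shows that their coefficients are equal. Varying the position of a middle arm then shows that the four ties of that class have equal coefficients. Each of the balls $\beta_b$ and $\alpha_a$ lies in exactly two ties, and these balls link all the middle classes together. Hence all coefficients are equal.

So if one tie is omitted, the remaining functions have independent linear parts, and an arbitrarily small change of radii and positions makes them all positive. Such a change preserves $T$ and the signs of all other slacks. Thus, for each tie, some weighting of $T$ satisfies all pairs except that tie.

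The ball $\alpha_{-1}$ lies in $t+1$ ties that are edges, and an alternating cycle uses at most one of them. Any $t$ alternating cycles therefore miss a tie, and can be satisfied together. The graph is strongly chordal by Lemma~\ref{lem:known}(c), and is not a leaf power by Lemma~\ref{lem:balanced}.
\qed
\end{proof}

\section{Conclusion}

We have shown that there are $n^n2^{\pm O(n)}$ minimal strongly chordal non-leaf powers on $n$ vertices, and that this remains true for those that alternating cycles fail to detect. A characterization of leaf powers must therefore account for numerical conflicts between edge lengths, in addition to conflicts between quartets.

Our constants $c$ and $c'$ are far apart, and we do not know whether $\mu(n)^{1/n}/n$ converges. We also do not know whether $16$ is the least order of a counterexample to Lafond's conjecture. Finally, it would be interesting to count the minimal forbidden subgraphs of $k$-leaf powers for fixed $k\ge5$. Our arguments rely on arbitrarily small perturbations and do not apply there.

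\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:lengths}, cycles of length $8$}

Suppose that $T$ can satisfy every alternating cycle of length $4$ or $6$, but not $C=(v_1,\dots,v_8)$. Indices are modulo $8$. For an edge $e$ of $T$, let $\chi_i(e)\in\{0,1\}$ indicate whether $e$ lies on the $v_i$--$v_{i+1}$ path. Let $\epsilon_i=1$ if this path is negative, and $\epsilon_i=-1$ otherwise. The \emph{excess} of $C$ at $e$ is $\xi(e)=\sum_i\epsilon_i\chi_i(e)$. It is even, since a closed walk crosses $e$ an even number of times, and it is at most $0$ by Lemma~\ref{lem:known}(a). We say that $e$ \emph{resolves} $i$ if its \emph{pattern} $(\chi_{i-1}(e),\chi_i(e),\chi_{i+1}(e))$ is $(0,1,0)$ or $(1,0,1)$.

We claim that every $i$ is resolved by an edge of excess $0$. Let $\chi'$ be the indicator of the $v_{i-1}$--$v_{i+2}$ path, and put $q=\epsilon_i(\chi_i+\chi'-\chi_{i-1}-\chi_{i+1})$. Then $q(e)=\pm2$ if $e$ resolves $i$, and $q(e)=0$ otherwise. Depending on whether $v_{i-1}$ and $v_{i+2}$ are adjacent, either $(v_{i-1},v_i,v_{i+1},v_{i+2})$ is an alternating $4$-cycle with excess $q$, or skipping $v_i,v_{i+1}$ in $C$ gives an alternating $6$-cycle with excess $\xi-q$. By Lemma~\ref{lem:known}(a), some edge $e$ has $\xi(e)>q(e)$ or $q(e)>0$.

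If $\xi(e)>q(e)$, then $q(e)=-2$ and $\xi(e)=0$. If $q(e)>0$, there are two possibilities. Either $\epsilon_i=1$ and the pattern is $(0,1,0)$, so that $e$ lies on at least one negative path and at most two positive paths. Or $\epsilon_i=-1$ and the pattern is $(1,0,1)$, so that $e$ lies on at least two negative paths and at most three positive paths. In both cases $\xi(e)\ge-1$, and hence $\xi(e)=0$. This proves the claim.

Two edges of a tree cannot split four leaves into pairs in different ways. By the claim, no edge has the pattern $(1,1,1)$ at any $i$. An edge $e$ cuts $C$ into maximal arcs that lie on one side of $e$, and we have just seen that no two consecutive arcs are single vertices. This excludes six or eight arcs.

Suppose that $\xi(e)=0$ and that $e$ resolves some index. With two arcs, both have odd size, so the sizes are $(3,5)$. With four arcs, the sizes are either all odd or alternately even and odd. The first option forces $(1,3,1,3)$, which resolves nothing, and the second gives $(2,1,4,1)$ or $(2,1,2,3)$. Up to rotating the indices, one side of $e$ thus meets $C$ in
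\[
\{v_1,v_2,v_3\},\qquad\{v_1,v_4\},\qquad\text{or}\qquad\{v_1,v_2,v_4,v_5\}.
\]
These resolve the indices $\{3,8\}$, $\{2\}$ and $\{1,4,5,8\}$, respectively.

Recall that the splits defined by two edges of a tree cannot \emph{cross}: the four intersections of their sides cannot all be non-empty. Suppose that the third type occurs, with side $\{v_1,v_2,v_4,v_5\}$. Then the index $6$ must be resolved by a side $\{v_4,v_5,v_6\}$, $\{v_7,v_8,v_1\}$ or $\{v_5,v_8\}$, or by a different split into two sets of four. Each of these crosses the given split, which is impossible.

So only the first two types occur. No set of these types contains another, and no two of them cover $C$, so the distinct sets that occur are pairwise disjoint. Each resolves fewer indices than it has elements. Fewer than eight indices are resolved in total, which contradicts the claim.
\qed

\end{document}
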